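\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\SG}{{\mathcal S}_G}

\begin{document}

\title{From a non-spherical collapsing star to a black hole: An exact area law for free-gravity entropy without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Outside a spherical collapsing star with a Schwarzschild or Vaidya exterior, the free-gravitational entropy is known to change by minus one quarter of the change in the stellar area. We extend this law to exteriors with no symmetry and of any Petrov type, without a perturbative expansion. The Weyl energy density and the gravitational temperature obey a local Euler relation containing one explicit work term. The resulting entropy of any expanding, caustic-free light cone is one quarter of the difference of its boundary areas. We determine exactly when the work term is absent. This includes all Robinson-Trautman exteriors with null radiation, where the unmodified entropy therefore obeys the area law in the presence of gravitational waves, anisotropic emission and recoil. In general the term cannot be dropped. It completes the Weyl energy to the Bondi mass aspect, and the unmodified entropy violates the area law in the Kerr exterior for every stationary, axisymmetric principal observer who is at rest at infinity and has positive temperature.
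\end{abstract}

\maketitle

The formation of a black hole (BH) was first described by Oppenheimer and Snyder \cite{OS}, for a perfectly spherical ball of dust. It took Penrose's singularity theorem \cite{Penrose65} to show that the outcome of collapse is not an artefact of this symmetry. We now know that astrophysical BHs rotate, as in the solution of Kerr \cite{Kerr}, and that their formation can be accompanied by strong gravitational radiation \cite{LIGO}.

The thermodynamics of BHs, developed by Bekenstein \cite{Bekenstein}, Bardeen et al \cite{BCH} and Hawking \cite{Hawking}, also needs no spherical symmetry: the entropy is a quarter of the horizon area whatever the spin. Much less is known about how this entropy builds up during collapse. Acquaviva et al \cite{Acquaviva} found that the entropy of the free gravitational field in the Schwarzschild exterior of a collapsing star obeys $\delta\SG=-\frac14\delta A_\B$, where $A_\B$ is the area of the stellar surface. Guha, Khan and Goswami \cite{GKG} obtained the same law for a Vaidya exterior, and so carried it from a radiating star to an evaporating BH. Both calculations are spherical. Stability under linear perturbations is argued in \cite{GKG} from the decay of quasi-normal modes.

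This leaves the following question: ``{\it Is the area law of free gravity a coincidence of spherical symmetry, or does it hold for a star that is deformed, rotates and emits gravitational waves?}'' If the law is to explain the non-extensive entropy of real BHs, it has to survive these effects at finite amplitude.

The difficulty lies in the definition of the entropy. Following Penrose's Weyl Curvature Hypothesis \cite{Penrose79}, Clifton, Ellis and Tavakol (CET) \cite{CET} obtained the energy density $|\Psi_2|/4\pi$ of a Coulomb-like field from the square root of the Bel-Robinson tensor, and divided it by a local temperature. They remarked that for the Kerr solution the energy of rotation would have to be included, and left this open. P\'erez and Romero \cite{PerezRomero} evaluated the CET entropy of the Kerr interior in one frame and did not recover the Bekenstein-Hawking value. More recently, Chakraborty et al \cite{Chakraborty} identified the CET temperature with the non-affinity and redshift of outgoing light rays, and Sarma et al \cite{Sarma} studied the non-unique factors of the Bel-Robinson tensor in Petrov type I. As far as we know, no area law for this entropy has been established for a non-spherical radiating exterior.

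In this letter, we derive a local Euler relation for free gravity that holds along any expanding congruence of light rays in any spacetime, and integrate it to an exact area law. The relation contains a work term, which is zero in the settings of \cite{Acquaviva,GKG}. We find the necessary and sufficient condition for this term to be absent, and we show that it is needed for rotating and for generically radiating sources. We use $G=c=\hbar=k_B=1$, the signature $(-+++)$ and $[\nabla_c,\nabla_d]v^a=R^a{}_{bcd}v^b$.

Without symmetry, the preferred spatial direction has to be supplied by the light that leaves the star. Let $k^a$ be tangent to a congruence of affinely parametrised outgoing null geodesics, with expansion $\theta=\nabla_ak^a>0$, and let $D=k^a\nabla_a$. We call a null field $l^a$ {\it admissible} if
\be
k^al_a=-1,\qquad Dl^a=0 .
\ee
It can be chosen freely at one point of each ray, for instance as the ingoing null normal of the stellar surface. The metric splits as
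\be\label{split}
g_{ab}=-k_al_b-l_ak_b+N_{ab},\qquad DN_{ab}=0 ,
\ee
where $N_{ab}$ projects onto the 2-dimensional sheet, which need not be surface forming. With $\theta_l=N^{ab}\nabla_al_b$, we define
\be\label{xi}
\xi^a=l^a+\tfrac12Fk^a,\qquad F=-\frac{2\theta_l}{\theta},
\ee
so that $\xi^a\xi_a=-F$ and $\xi^ak_a=-1$. The deformations of the sheet along $k^a$ and $\xi^a$ are
\be
B_{ab}=N_a{}^cN_b{}^d\nabla_dk_c,\qquad U_{ab}=N_a{}^cN_b{}^d\nabla_d\xi_c ,
\ee
with traces $B^a{}_a=\theta$ and $U^a{}_a=\theta_l+\frac12F\theta=0$. Thus the sheet keeps its area along $\xi^a$. This is the direction of the Kodama vector \cite{Kodama} in spherical symmetry, and of the dual mean curvature vector \cite{Anco} when the sheets are surfaces.

Where $F>0$ we put $f=\sqrt F$, and the external observer and the radial direction are
\be\label{ue}
u^a=\xi^a/f,\qquad e^a=fk^a-u^a .
\ee
They are unchanged when the affine parameter of each ray is rescaled. In the Vaidya spacetime $F=1-2m(u)/r$, and $u^a$ is the observer of \cite{GKG}.

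We use the covariant scalars of the 1+1+2 formalism \cite{Clarkson}: the expansion $\Theta$, the acceleration $\mathcal A=\dot u^ae_a$, the shear $\Sigma=\sigma_{ab}e^ae^b$, and
\begin{align}
\phi&=N^{ab}\nabla_ae_b=f\theta,\\
\E&=C_{abcd}u^ae^bu^ce^d=C_{abcd}k^al^bk^cl^d=2\,{\rm Re}\,\Psi_2 .
\end{align}
Since $u^a+e^a=fk^a$ and $k^au_a=-1/f$, we have
\be\label{Df}
\mathcal A+\tfrac13\Theta+\Sigma=f\,e^bDu_b=f^2D(k^bu_b)=Df .
\ee
Equation (\ref{Df}) holds for any observer, if $1/f$ denotes the frequency $-k^au_a$. It expresses the redshift interpretation of \cite{Chakraborty}. The free-gravity energy density and temperature are
\be\label{muT}
\mu_G=-\frac{\E}{8\pi},\qquad T=\frac{\mathcal A+\frac13\Theta+\Sigma}{2\pi}=\frac{Df}{2\pi}.
\ee
These are the expressions of \cite{Acquaviva,GKG}, in the normalisation of \cite{CET}, except that we keep their signs. When $\Psi_2$ is real, $|\mu_G|$ is the CET energy density.

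To relate $\mu_G$ to $T$, we start from the Ricci identity
\be\label{ricci}
D\nabla_b\xi_a=\nabla_bD\xi_a-(\nabla_bk^c)\nabla_c\xi_a-R_{adbc}\xi^dk^c
\ee
and contract it with $N^{ab}$. The left side gives $DU^a{}_a=0$. As $D\xi_a=\frac12(DF)k_a$, the first term on the right gives $\frac12\theta DF$. In the second term we split the index $c$ using (\ref{split}). The vector $\nabla_bk^c$ has no part along $l^c$, because $k^a$ is null. Its part along $k^c$ produces $D\xi_a$, which $N^{ab}$ annihilates. Only the sheet part remains, and therefore
\be\label{step}
\tfrac12\theta DF=U_{ab}B^{ba}+N^{ab}R_{adbc}\xi^dk^c .
\ee
We now decompose the Riemann tensor. By (\ref{split}) and tracelessness, the Weyl part of the last term is $C_{adbc}k^al^dl^bk^c=-\E$. The Ricci part is
\be
R_{ab}\xi^ak^b-\tfrac12N^{ab}R_{ab}+\tfrac13R=\tfrac12FR_{ab}k^ak^b-\tfrac16R ,
\ee
where we used $N^{ab}R_{ab}=R+2R_{ab}k^al^b$. Hence
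\be\label{master}
\frac{\theta\,DF}{16\pi}=\mu_G+W ,
\ee
with
\be\label{W}
8\pi W=U_{ab}B^{ba}+\tfrac12FR_{ab}k^ak^b-\tfrac16R .
\ee
For $F>0$ we have $\theta DF=4\pi T\phi$, and (\ref{master}) takes the form of an {\it Euler relation},
\be\label{euler}
T\zeta_G=\mu_G+W,\qquad \zeta_G=\tfrac14\phi .
\ee
Because $U_{ab}$ is tracefree, the first term of $W$ pairs the shear of the observers with the shear of the rays, and the vorticity of the observers with the twist of the rays. We call $W$ the work term and take $\zeta_G=(\mu_G+W)/T$ as the free-gravity entropy density. The ratio $\mu_G/T$ will be called the {\it unmodified} density. In the Vaidya spacetime $W=0$, and both equal the density $\sqrt{1-2m/r}/2r$ of \cite{GKG}.

The inverse temperature vector $\beta^a=u^a/T=4\pi\xi^a/DF$ is defined for either sign of $F$. We assume that $DF$ does not vanish on any open part of the light cones considered below, so that there is a temperature to divide by. By (\ref{master}), the entropy current is
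\be\label{current}
s^a\equiv(\mu_G+W)\beta^a=\tfrac14\theta\,\xi^a=\tfrac14\left(\theta\,l^a-\theta_l\,k^a\right).
\ee
It extends smoothly through the zeros of $DF$, and through the surfaces $F=0$ on which the observer becomes null.

Let us now consider a star of arbitrary shape and internal dynamics. At a given epoch, let $\mathcal N$ be the null hypersurface generated by the outgoing null normals of a cross-section of its boundary $\B$. We follow this light cone out to a distant cross-section of area $A_O$, and require it to be smooth (free of caustics and crossings) with $\theta>0$. Under the null energy condition, the Raychaudhuri equation gives $D\theta\le0$, so it suffices that $\theta>0$ at the outer end.

We use coordinates $(r,x^1,x^2)$ on $\mathcal N$ with $k=\partial_r$. Let $J\,d^2x$ be the area element, which at a given point is the same for all cross-sections through that point. Then $\partial_rJ=\theta J$, and the directed volume element is $d\Sigma_a=-k_aJ\,dr\,d^2x$. Equation (\ref{current}) gives
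\be\label{area}
\SG\equiv\int_{\mathcal N}s^ad\Sigma_a=\frac14\int\partial_rJ\,dr\,d^2x=\frac{A_O-A_\B}{4}.
\ee
For two epochs with the same outer area we obtain
\be\label{law}
\delta\SG=-\tfrac14\,\delta A_\B .
\ee
This is our main result. Two features of it should be noted:
\begin{enumerate}
\item The observer, the temperature and the energy density all depend on the choice of admissible $l^a$, but $\SG$ does not. The areas in (\ref{area}) are the true areas of the two surfaces.
\item No symmetry, Petrov type, field equation or energy condition was used in deriving (\ref{area}). It applies equally to a classical exterior and to any smooth semiclassical metric.
\end{enumerate}

The entropy in \cite{Acquaviva,GKG} is the flux of the same current through a 3-space orthogonal to $u^a$. To compare the two, let $v^a=l^b\nabla_bk^a$ and $\tau^a=N^a{}_bv^b$. Equation (\ref{split}) gives $v^a=\tau^a-(l_bv^b)k^a$ and $\nabla_al^a=\theta_l+l_bv^b$, so that
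\be\label{super}
4s^a=\nabla_b\left(l^ak^b-k^al^b\right)+\tau^a .
\ee
If $\tau^a=0$, the current is conserved, and all homologous hypersurfaces with the same boundary carry the same entropy. This happens whenever $[k,l]\propto k$, which is the case in the Vaidya spacetime and in the metrics (\ref{RT}) and (\ref{KV}) below. The bivector in (\ref{super}) is the binormal familiar from the Noether charge approach \cite{IyerWald,Shajiee}. In \cite{RGH} a bulk entropy density is defined from the outset as a divergence. Here the divergence form follows from the Ricci identity.

{\it How does this entropy join on to that of the black hole?} Suppose that near $\B$ the light cones are level sets of a smooth function with non-vanishing gradient, whose limiting level set is the event horizon. As $\B$ is timelike, it meets these level sets transversally, so $A_\B$ varies smoothly up to the horizon. Equation (\ref{area}) then gives
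\be
\tfrac14A_O-\SG\;\longrightarrow\;\tfrac14A_{hor},
\ee
where $A_{hor}$ is the area of the horizon where the stellar surface crosses it. For a Kerr exterior with $|a|<M$, the quasi-spherical light cones of Pretorius and Israel \cite{PI}, which are free of caustics and define Kruskal coordinates, form such a family. The limit is then the Bekenstein-Hawking value $\pi(r_+^2+a^2)$, with $r_+=M+\sqrt{M^2-a^2}$.

{\it When is the work term absent?} Suppose that $W=0$ for every admissible $l^a$, and fix a point $p$. Let $c^a$ be a sheet vector field with $Dc^a=0$ and $c^a(p)=0$. Its sheet gradient $Z_{ab}=N_a{}^cN_b{}^d\nabla_dc_c$ at $p$ can be prescribed freely. The field $l^a+c^a+\frac12c^bc_b\,k^a$ is again admissible and agrees with $l^a$ at $p$. With $Z=Z^a{}_a$, this replacement changes $F$ at $p$ by $-2Z/\theta$, and $U_{ab}$ by $Z_{ab}-(Z/\theta)B_{ab}$. Hence
\be
0=Z_{ab}B^{ba}-\frac Z\theta\left(B_{ab}B^{ba}+R_{ab}k^ak^b\right).
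\ee
Taking all tracefree $Z_{ab}$ gives $B_{ab}=\frac12\theta N_{ab}$. The terms containing $B_{ab}$ then cancel, so $R_{ab}k^ak^b=0$, and (\ref{W}) leaves $R=0$. The converse is immediate from (\ref{W}). We conclude that {\it the unmodified density obeys the local law $\mu_G=T\phi/4$ in every admissible frame if and only if the rays are free of shear and twist and $R_{ab}k^ak^b=R=0$.} Where $F\le0$, the local law is to be read in the form (\ref{master}).

The condition on the rays defines the Robinson-Trautman geometries \cite{RT}. The conditions on the Ricci tensor allow outgoing null radiation and an aligned Maxwell field. For null radiation with $T_{ab}=I\,k_ak_b/4\pi r^2$, the solutions are (see Chapter 28 of \cite{Stephani})
\begin{align}
ds^2&=-2H\,du^2-2\,du\,dr+r^2\gamma_{ij}dx^idx^j,\label{RT}\\
2H&=K-2r\,\partial_u\ln P-\frac{2m(u)}{r},\\
4I&=\Delta_\gamma K+12m\,\partial_u\ln P-4m_{,u}\,.\label{RTeq}
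\end{align}
Here $\gamma_{ij}$ is $P^{-2}(u,x)$ times the unit sphere metric, $K$ and $\Delta_\gamma$ are its Gaussian curvature and Laplacian, and we take $m>0$. The Weyl scalars include $\Psi_0=\Psi_1=0$ and $\Psi_2=-m/r^3$. These exteriors are in general of Petrov type II and contain gravitational waves. The Vaidya metric ($P=1$) and Kinnersley's recoiling source \cite{Kinnersley} are special cases.

The pair $k=\partial_r$, $l=\partial_u-H\partial_r$ is admissible, with $\theta=2/r$ and $\theta_l=-2H/r-2\partial_u\ln P$. Therefore
\begin{align}
F&=K-\frac{2m}{r}, & \xi&=\partial_u+r(\partial_u\ln P)\,\partial_r,\nonumber\\
\mu_G&=\frac{m}{4\pi r^3}, & T&=\frac{m}{2\pi r^2\sqrt F}.
\end{align}
Both $\mu_G$ and $T$ are positive, and they coincide with the CET expressions for the Coulomb-like part of the field. The unmodified current is $\mu_G\beta^a=\xi^a/2r$, in agreement with (\ref{current}). Thus {\it the entropy of \cite{GKG}, with no change of definition, obeys (\ref{law}) in all the exteriors (\ref{RT})}, for any shape of the star and any amplitude of the radiation.

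This also lets us follow an anisotropic evaporation. As in \cite{Hiscock,GKG}, we model the averaged quantum flux by outgoing null radiation, now with any $I(u,x)\ge0$. The inner boundary is the marginal surface $r=\R(u,x)$ that generalises $r=2m(u)$. It solves
\be\label{PT}
\Delta_\gamma\ln\R=K-2m/\R ,
\ee
which has a unique smooth positive solution for every metric $\gamma_{ij}$ on the sphere and every $m>0$ \cite{Tod}. The linearisation of (\ref{PT}) is invertible, so $\R$ is smooth in $u$. The decrease of the area of such horizons is known \cite{Hayward,ChowLun}; see also \cite{Barnich} on Robinson-Trautman thermodynamics. We include a short derivation, since it gives the rate of change of $\SG$.

Let $q_{ij}=\R^2\gamma_{ij}$, with derivative $\delta_i$ and Laplacian $\Delta_q=\R^{-2}\Delta_\gamma$. Equation (\ref{PT}) says that its Gaussian curvature is $K_q=2m/\R^3$, and that
\be\label{K}
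K=2m/\R+\R\Delta_q\R-\delta^i\R\,\delta_i\R .
\ee
Put $w=\partial_u\ln(\R/P)$ and $\mathsf L=-\Delta_q+K_q$. Since $\partial_uq_{ij}=2wq_{ij}$, we have $\partial_uK_q=-\Delta_qw-2K_qw$. Comparing this with the derivative of $2m/\R^3$ and using (\ref{RTeq}), we get
\be
\mathsf Lw=\frac{\Delta_qK}{2\R}-\frac{2I}{\R^3}.
\ee
We apply $\Delta_q$ to (\ref{K}) and use the Bochner formula on the last term. This gives $\Delta_qK=-\R\,\mathsf L\Delta_q\R-2|\varsigma|^2$, where $\varsigma_{ij}$ is the tracefree part of $\delta_i\delta_j\R$. Hence
\be\label{Lw}
\mathsf L\left(w+\tfrac12\Delta_q\R\right)=-\frac{|\varsigma|^2}{\R}-\frac{2I}{\R^3}.
\ee
As $K_q>0$, the self-adjoint operator $\mathsf L$ is invertible, and the solution of $\mathsf L\chi=1$ is positive by the maximum principle. We multiply (\ref{Lw}) by $\chi$ and integrate. With $dA_{hor}/du=2\oint w\,dA$ and (\ref{law}), the result is
\be\label{clausius}
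\frac{d\SG}{du}=\oint\frac{4\pi\chi}{\R}\left(\frac{I}{4\pi\R^2}+\frac{|\varsigma|^2}{8\pi}\right)dA\;\ge\;0 .
\ee
This is a Clausius relation with a matter flux and a gravitational flux. In the spherical case $\chi=\R^2$, and the weight $4\pi\chi/\R$ is the inverse Hawking temperature $8\pi m$.

The identity (\ref{master}) also proves the linear stability asserted in \cite{GKG}. Take a smooth family of metrics and admissible pairs $(k^a,l^a)$, which at $\epsilon=0$ is a Vaidya exterior with $m>0$ and its radial pair. Let the source be vacuum, or null radiation whose direction differs from $k^a$ by $O(\epsilon)$. Then $U_{ab}$ and the tracefree part of $B_{ab}$ are $O(\epsilon)$, while $R=0$ and $R_{ab}k^ak^b=O(\epsilon^2)$. It follows that $W=O(\epsilon^2)$. On compact regions the unmodified current therefore equals $s^a$ up to $O(\epsilon^2)$ at every point, whether or not the perturbation has decayed.

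{\it Does the work term have a meaning independent of the area law?} Consider an asymptotically flat vacuum exterior with the Newman-Unti expansion \cite{NU,ANK}, whose tetrad is admissible. In terms of spin coefficients, $U_{ab}B^{ba}=-2{\rm Re}(\sigma\lambda)+F|\sigma|^2$. At large $r$ one has $F\to1$, $r^2\sigma\to\sigma^0$, $r\lambda\to\partial_u\bar\sigma^0$ and $r^3\Psi_2\to\Psi_2^0$. Therefore
\be
4\pi r^3(\mu_G+W)\to-{\rm Re}\left(\Psi_2^0+\sigma^0\partial_u\bar\sigma^0\right)\equiv m_B .
\ee
The right side is the Bondi mass aspect, whose average over the sphere is the Bondi mass \cite{ANK}. So $W$ is the term that completes the Weyl energy to the true energy of a radiating system, with the correct coefficient. If it is omitted on a light cone with $m_B>0$, the entropy of the far zone out to $r=r_O$ changes by
\be
\frac{r_O^2}{8}\oint\frac{\partial_u|\sigma^0|^2}{m_B}\,d\Omega+o(r_O^2).
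\ee
This error is of second order in the wave amplitude, but it can have either sign and it grows like the outer area.

For a rotating source, $W$ supplies a rotational energy of the kind anticipated in \cite{CET}. Consider the radiating Kerr metric \cite{CK}, with constant $a$ and arbitrary $m(u)>|a|$,
\begin{align}
ds^2&=-F\omega^2-2\omega\eta+\varrho^2(d\vartheta^2+\sin^2\!\vartheta\,d\varphi^2),\label{KV}\\
\omega&=du-a\sin^2\!\vartheta\,d\varphi,\qquad \eta=dr+a\sin^2\!\vartheta\,d\varphi ,\nonumber
\end{align}
where $F=1-2mr/\varrho^2$, $\varrho^2=r^2+z^2$ and $z=a\cos\vartheta$. The vectors $k=\partial_r$ and $\xi=\partial_u$ have the dual forms $-\omega$ and $-F\omega-\eta$. We also have $\mathcal L_\xi g=-F_{,u}\,\omega^2$ and $d\eta=-d\omega=2z\varrho^{-2}\varepsilon$, where $\varepsilon=\varrho^2\sin\vartheta\,d\vartheta\wedge d\varphi$. These relations give $Dk^a=0$, $D\xi^a=\frac12F_{,r}k^a$ and
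\be
\theta=\frac{2r}{\varrho^2},\quad B_{[ab]}=-\frac{z}{\varrho^2}\varepsilon_{ab},\quad U_{ab}=\frac{(1-F)z}{\varrho^2}\varepsilon_{ab}.
\ee
So $l^a=\xi^a-\frac12Fk^a$ is admissible, and $F$ is the function defined in (\ref{xi}). This metric has $R=R_{ab}k^ak^b=0$ and $\E=-2m\,{\rm Re}(r+iz)^{-3}$ \cite{CK}, whence
\be
8\pi\mu_G=\frac{2mr(r^2-3z^2)}{\varrho^6},\qquad 8\pi W=\frac{4mrz^2}{\varrho^6}.
\ee
The sum is $2mr(r^2-z^2)/\varrho^6=\frac12\theta F_{,r}$, which is a direct check of (\ref{master}). The current $s=(r/2\varrho^2)\,\partial_u$ is regular across the ergosurface. As $\sqrt{-g}=\varrho^2\sin\vartheta$, its flux through $u={\rm const}$, from the instantaneous Kerr horizon $r_+(u)=m+\sqrt{m^2-a^2}$ to $r_O$, is
\be
\SG=\pi(r_O^2-r_+^2)=\pi(r_O^2+a^2)-\tfrac14A_{hor}.
\ee
Here $A_{hor}=4\pi(r_+^2+a^2)$, and so $\delta\SG=-\frac14\delta A_{hor}$ at fixed $r_O$.

{\it Could a better choice of observer have saved the original CET entropy of a rotating BH?} We take the Kerr exterior with $0<|a|<M$, in Boyer-Lindquist coordinates $(t,r,\vartheta,\tilde\varphi)$. With $Y=1-2M/r+a^2/r^2$ and $f_0^2=r^2Y/\varrho^2$, the principal null vectors are
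\be
k=\frac{(r^2+a^2)\partial_t+a\partial_{\tilde\varphi}}{r^2Y}+\partial_r,\quad n=\frac{f_0^2}{2}(k-2\partial_r).
\ee
The CET construction uses an observer in their plane, $u^a=\frac12fk^a+n^a/f$. We allow any smooth $f(r,\vartheta)>0$ such that $f\to1$ at infinity and $f'\equiv\partial_rf>0$. These conditions say that the observer is asymptotically at rest and, by (\ref{Df}), that the temperature (\ref{muT}) is positive. They include Carter's observer $f=f_0$. Since $|\Psi_2|=M/\varrho^3$, the CET entropy density is $M/(2\varrho^3f')$.

We integrate over the slices of constant $t_b=t-br_*$, where $r_*'=(r^2+a^2)/(r^2Y)$ and $-1<b\le1$. The Boyer-Lindquist slices have $b=0$ and the retarded slices have $b=1$. The weighted inequality of arithmetic and geometric means gives
\be
u^a\nabla_at_b=r_*'\left[\frac{1-b}{2}f+\frac{1+b}{2}\frac{f_0^2}{f}\right]\ge r_*'\,\frac{f_0^{1+b}}{f^{b}}.
\ee
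Let $\langle\,\cdot\,\rangle$ denote the average over the unit sphere, and put $h=f^{1+b}/(1+b)$ and $x=a^2/r^2<1$. The CET entropy per unit radius satisfies
\begin{align}
\mathcal S_{CET}'&=2\pi M\left\langle\frac{u^a\nabla_at_b}{\varrho f'}\right\rangle\nonumber\\
&\ge\frac{2\pi M}{r}\,Y^{\frac{b-1}{2}}(1+x)\left\langle\frac{(r/\varrho)^{2+b}}{h'}\right\rangle .
\end{align}
By the Cauchy-Schwarz inequality and then Jensen's inequality,
\begin{align}
\langle h'\rangle\left\langle\frac{(r/\varrho)^{2+b}}{h'}\right\rangle&\ge\left\langle(1+x\cos^2\!\vartheta)^{-\frac{2+b}{4}}\right\rangle^2\nonumber\\
&\ge\left(1+\frac x3\right)^{-\frac{2+b}{2}}\ge\frac1{1+x}.
\end{align}
The last step uses $b\le1$ and $(1+x/3)^3\le(1+x)^2$ for $0\le x\le1$. Thus
\be\label{bound}
\langle h'\rangle\,\mathcal S_{CET}'\ge\frac{2\pi M}{r}\,Y^{\frac{b-1}{2}} .
\ee
A surface of constant $t$ and $r$ has area $A=4\pi\langle\sqrt X\rangle$, where $X=(r^2+a^2)^2-r^2Y\nu$ and $\nu=a^2\sin^2\!\vartheta$. For $r\ge M>|a|$ we have
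\be
16r^2X-X'^2=4\nu\left[4Mr(r^2-a^2)-(r-M)^2\nu\right]\ge0 ,
\ee
so that $0<A'\le8\pi r$.

Now suppose that $\mathcal S'_{CET}\le c\,A'/4$ for all $r>r_+$. Then (\ref{bound}) gives $c\langle h'\rangle\ge Mr^{-2}Y^{(b-1)/2}$. Since $0<f<1$, the integral of $\langle h'\rangle$ over the exterior is at most $1/(1+b)$. Consequently
\be\label{nogo}
\sup_{r>r_+}\frac{4\mathcal S_{CET}'}{A'}\ge c_b\equiv(1+b)\int_{r_+}^\infty\frac{M}{r^2}\,Y^{\frac{b-1}{2}}dr>1 .
\ee
The strict inequality holds because $Y$ rises from $0$ to $1$ with $Y'=2M/r^2-2a^2/r^3<2M/r^2$. In particular,
\be
c_1=\frac{2M}{r_+},\qquad c_0=\frac Ma\,{\rm artanh}\,\frac aM .
\ee
Therefore {\it for every such observer and every non-zero spin, there is a shell of the Kerr exterior whose CET entropy exceeds a quarter of the difference of its boundary areas.} The bounds $c_0$ and $c_1$ differ from unity at order $a^2$, and $c_0$ diverges in the extremal limit.

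We should state the limits of these results. We have not constructed stellar interiors, and (\ref{area}) does not cover light cones with caustics. The term $W$ was read off from the Ricci identity. Like the CET temperature itself, it has no statistical derivation here, and its physical support comes from the Bondi limit and from (\ref{nogo}). Finally, the quantum flux in (\ref{clausius}) is modelled and not derived.

To summarise, the area law of free gravity does not depend on spherical symmetry. Our conclusions are the following:
\begin{enumerate}
\item With the work term (\ref{W}), the law $\delta\SG=-\frac14\delta A_\B$ is exact on expanding, caustic-free light cones in any exterior. The renormalised entropy joins smoothly on to the Bekenstein-Hawking entropy, also for a rotating BH.
\item The work term vanishes in all admissible frames precisely in the Robinson-Trautman geometries with $R_{ab}k^ak^b=R=0$. The unmodified entropy obeys the law there at the fully nonlinear level, and it never decreases during the anisotropic evaporation described by (\ref{RT}).
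\item For general perturbations of the Vaidya exterior, the unmodified law holds at first order. It fails in general at second order, both for gravitational waves and for rotation.
\end{enumerate}

\end{document}
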